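\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\im}{{\rm i}}
\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\lie}{{\mathcal L}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\norma}[1]{\left\|#1\right\|}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp boundary effects and their lifetime\\ in Klein--Gordon chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a Klein--Gordon chain of $N$ particles with fixed ends,
coupling constant $a<3/4$, and long wavelength initial data of
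amplitude $\eps$. We prove that the solution is the sum of a part with
exponentially decreasing Fourier coefficients and of a tail bounded by
$\eps^2k^{-3}$. This holds for times of order $\eps^{-2}$, uniformly
as $N\to\infty$ at fixed $\eps$. When $\eps\sim1/N$ it holds for times
of order $N^3$, one power of $N$ beyond the time scale of the
nonlinear Schr\"odinger equation. We also prove the $k^{-6}$ law for
the averaged mode energies and compute its coefficient. The threshold
$3/4$ is optimal, and so is the time scale $N^3$ for almost all values
of the parameters with $a>5/16$.
\end{abstract}

\section{Introduction.}

The way a chain of oscillators distributes its energy among the normal
modes depends on the boundary conditions. In the simulations of
\cite{BMP,BCP} the first mode of a Klein--Gordon chain with an
asymmetric on site potential is excited, and the averaged mode
energies settle on a long lived distribution. For a periodic chain
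this distribution is exponential in the mode number $k$. For a chain
with fixed ends it has in addition a tail close to $k^{-6}$. In this
paper we prove this law, and we study for which couplings and for how
long it holds.

The phenomenon was explained by Bambusi, Carati and Penati
\cite{BCP}. They proved that, when the amplitude $\eps$ and the wave
number $\mu\sim1/N$ are of the same order, the solution can be written
for $|t|\le T\mu^{-2}$ as
\begin{equation}\label{intro}
z(t)=\eps\,\e^{\im t}\varphi+\eps^2\zeta(t),
\end{equation}
where $\varphi$ solves the nonlinear Schr\"odinger equation (NLS) and,
for fixed ends, $\zeta$ is bounded in $H^s$ for $s<5/2$. They also
computed $\zeta$ for $|t|\le T\mu^{-b}$, $b<1$. Their proof requires a
coupling constant $a<1/3$, while their simulations have $a=1/2$.

We obtain the following results for all $0<a<3/4$.
\begin{itemize}
\item[1)] The decomposition \eqref{intro} holds with the endpoint bound
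$|\hat\zeta_k|\le Ck^{-3}$ for $|t|\le T\eps^{-2}$ and all
$\mu\le\eps$. Thus it survives in the limit $N\to\infty$ at fixed
energy density.
\item[2)] For $\eps=\mu$ the splitting into an exponential part and a
$k^{-3}$ tail persists for $|t|\le T\mu^{-3}$, for any $T$. The profile
$\varphi$ need not be small, and the NLS may be focusing or defocusing.
\item[3)] On both time scales, if the first mode is excited, the averaged
energies of the odd modes in the tail are bounded from above and from
below by multiples of $\eps^4k^{-6}$. For $\eps=\mu$ we give an
asymptotic formula which includes the lattice corrections.
\end{itemize}
We then show that the bound on $\zeta$ is false for every $a\ge3/4$,
and that the time scale $\mu^{-3}$ cannot be improved for almost all
values of the parameters with $5/16<a<3/4$.

Both thresholds come from resonances. At $a=3/4$ the second harmonic of
the long wave enters the phonon band, so that the walls radiate. At
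$a=5/16$ the frequency $3/2$ enters the band. The long wave can then
amplify a short wave parametrically, at a rate of order $\mu^3$, and
the tail created by the walls provides the seed.

Two limitations should be kept in mind. In 2) the solution is close to
a solution of the NLS on each time interval of length $\mu^{-2}$, but we
do not claim that the same NLS solution works on all of them. Moreover,
for $a\le5/16$ we do not know whether the lifetime is longer than
$\mu^{-3}$. We only treat fixed ends, the case in which the tail is
present.

\medskip

The validity of the NLS on its natural time scale is classical in the
absence of walls, see \cite{KSM,GM}. Times $\eps^{-2-d}$, $d<1$, were
reached by Feola and Giuliani \cite{FG} for quasilinear Klein--Gordon
equations on a large circle, for amplitudes much smaller than the
inverse of its length. For the Klein--Gordon equation on a fixed
interval with Dirichlet conditions, Bernier and Gr\'ebert \cite{BG}
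control the low actions of small solutions for very long times. For the
FPU chain we refer to \cite{BP,HL,BP26} and to the survey \cite{BCM}.
The closest analogue of 2) is the theorem of Bambusi and Maspero
\cite{BM}, who use the integrability of the Toda lattice to gain one
power of $N$ for small profiles in the periodic FPU chain.

From \cite{BCP} we take the odd extension of the chain and the idea that
the tail is produced by the normalizing transformation. To control the
low modes we use a variant of P\"oschel's adapted Fourier coefficients,
together with his device of tempering the weight \cite{Pos}; see also
\cite{KM,DM}. To control the high modes we use the adiabatic iteration
for systems with increasing spectral gaps, as in \cite{Nen,BGMR}.

\medskip

Sect.~\ref{S.main} contains the model and the statements. The normal
form is constructed in sect.~\ref{S.nf}. The decomposition is proved in
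sect.~\ref{S.dec}, the $k^{-6}$ law in sect.~\ref{S.law}, and the
optimality in sect.~\ref{S.opt}. Two lemmas on the NLS are proved in
the appendix.

\section{Main results}\label{S.main}

\subsection{The model.}

Let $a>0$ and $\alpha,\beta\in\R$ be fixed. The Hamiltonian is
\begin{equation}\label{H}
H=\sum_{j=0}^N\Big[\frac{p_j^2+q_j^2}2+\frac a2(q_{j+1}-q_j)^2
+\frac\alpha3q_j^3+\frac\beta4q_j^4\Big],\qquad q_0=q_{N+1}=p_0=0 .
\end{equation}
We put
$$
M=N+1,\qquad \mu=\frac\pi M,\qquad
\omega(\kappa)=\sqrt{1+4a\sin^2(\kappa/2)},\qquad\omega_k=\omega(k\mu).
$$
Sequences are extended as odd $2M$-periodic sequences, and are expanded
as $f_j=\sum_{k=1}^N\hat f_k\sin(k\mu j)$. Let $\Omega$ be the Fourier
multiplier by $\omega_k$, and let $s$ be the odd sequence equal to $1$
for $1\le j\le N$. In the variable $z=\frac12(q-\im\Omega^{-1}p)$ the
equations of motion are
\begin{equation}\label{eq}
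\dot z=\im\Omega z+X_2(z)+X_3(z),\qquad
X_2=\frac{\im\alpha}2\Omega^{-1}\big[s(z+\bar z)^2\big],\quad
X_3=\frac{\im\beta}2\Omega^{-1}(z+\bar z)^3 .
\end{equation}
The harmonic energy of the $k$-th mode, divided by $M$, is
$\E_k=\omega_k^2|\hat z_k|^2$. We write
$\langle f\rangle(t)=t^{-1}\int_0^tf$ for time averages.

\subsection{The decomposition and its lifetime.}

\begin{definition}
Let $K=\mu^{-1/4}$ and $E=\{k:M-K<k\le N\}$. We set
\begin{equation}\label{norm}
\norma z=\max_kk^3|\hat z_k|+M^3\Big(\sum_{k\in E}|\hat z_k|^2\Big)^{1/2}.
\end{equation}
An \emph{$(R,\sigma)$-profile} is a complex function
$\varphi(x)=\sum_{k\ge1}\hat\varphi_k\sin kx$ with
$|\hat\varphi_k|\le R\e^{-\sigma k}$.
\end{definition}

The first term of \eqref{norm} controls all the $H^s$ norms with
$s<5/2$. The second one is useful because the frequencies accumulate at
the upper edge of the band. We fix $R,\sigma_0>0$ and consider initial
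data
\begin{equation}\label{data}
z_j(0)=\eps\varphi^0(\mu j)+\eps^2\zeta^0_j,\qquad
\varphi^0\text{ an $(R,\sigma_0)$-profile},\quad\norma{\zeta^0}\le R .
\end{equation}
Let $\varphi(x,\tau)$ be the solution with datum $\varphi^0$ of
\begin{equation}\label{nls}
\varphi_\tau=-\im\frac a2\frac{\mu^2}{\eps^2}\varphi_{xx}
+\im\gamma|\varphi|^2\varphi,\qquad
\gamma=\frac32\Big(\beta-\frac{10}9\alpha^2\Big).
\end{equation}
All constants below may depend on $a,\alpha,\beta,R,\sigma_0$. They
never depend on $N$ or $\eps$.

\begin{theorem}\label{t.1}
Let $0<a<3/4$ and $T>0$. There exist $\eps_*,C,\sigma>0$ such that, if
$\mu\le\eps\le\eps_*$ and $|t|\le T\eps^{-2}$, then
$\varphi(\cdot,\eps^2t)$ is a $(C,\sigma)$-profile and the solution with
datum \eqref{data} satisfies
\begin{equation}\label{dec}
z_j(t)=\eps\,\e^{\im t}\varphi(\mu j,\eps^2t)+\eps^2\zeta_j(t),\qquad
\norma{\zeta(t)}\le C .
\end{equation}
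\end{theorem}

\begin{theorem}\label{t.2}
Let $0<a<3/4$ and $\eps=\mu$. There exist $N_*,c,C,\sigma>0$ such that,
if $N\ge N_*$ and $|t|\le c\mu^{-3}\log N$, then the solution with datum
\eqref{data} satisfies
\begin{equation}\label{dec2}
z_j(t)=\mu\varphi^t(\mu j)+\mu^2\zeta^t_j,\qquad
\varphi^t\text{ a $(C,\sigma)$-profile},\quad
\norma{\zeta^t}\le C\e^{C\mu^3|t|}.
\end{equation}
\end{theorem}

For $|t|\le T\mu^{-3}$ the solution is thus again of the form
\eqref{data}, and Theorem \ref{t.1} can be applied starting from any
such time.

\subsection{The law of the tail.}

Take now the datum of the simulations, $z_j(0)=\eps b\sin(\mu j)$ with
$b>0$ fixed. By the symmetry $j\mapsto M-j$ the even modes stay at rest.
Define
$$
c_k=\frac{\mu^3}{2\pi}\,\frac{\cos(k\mu/2)}{\sin^3(k\mu/2)},\qquad
J(t)=\Big\langle\Big|\frac{z_1}{\eps\mu}\Big|^4\Big\rangle(t).
$$
Here $z_1$ is the value of $z$ at the site next to the wall. For
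$k\ll N$ one has $c_k\sim4/(\pi k^3)$.

\begin{theorem}\label{t.3}
Let $0<a<3/4$, $\alpha\ne0$, $T>0$ and $\theta<1$. There exist
$\eps_*,C>0$ such that the following holds for $\mu\le\eps\le\eps_*$ and
odd $k\ge\log^2\eps$.
\begin{itemize}
\item[1)] If $C\le t\le T\eps^{-2}$, or if $\eps=\mu$ and
$C\le t\le T\mu^{-3}$, then $C^{-1}\le J(t)\le C$ and
$$
C^{-1}\eps^4k^{-6}\le\langle\E_k\rangle(t)\le C\eps^4k^{-6}
\qquad\text{for }k\le\theta N .
$$
\item[2)] If $\eps=\mu$, $1\le t\le T\mu^{-3}$ and $k\le M-K$, then
\begin{align*}
\langle\E_k\rangle(t)={}&\alpha^2\mu^4c_k^2\left[
\frac{16(\omega_k^2-2)^2}{\omega_k^2(4-\omega_k^2)^2}\,b^4
+\Big(\frac1{(2-\omega_k)^2}+\frac4{\omega_k^2}
+\frac1{(2+\omega_k)^2}\Big)J(t)\right]\\
&+O\big(\mu^4k^{-6}(t^{-1}+k^{-1/5}+\mu^3t)\big).
\end{align*}
\end{itemize}
\end{theorem}

The first term in the square bracket is the energy of a free wave
released at $t=0$. The second one is the energy of the forced response
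at the walls.

\subsection{Optimality.}

\begin{theorem}\label{t.4}
Let $\alpha\ne0$ and $\eps=\mu$.
\begin{itemize}
\item[1)] Let $a\ge3/4$, $\varphi^0=\sin x$, $\zeta^0=0$, and define
$\zeta(t)$ by the equality in \eqref{dec}. Then
$$
\sup_{0\le t\le1/\mu}\ \max_kk^3|\hat\zeta_k(t)|\to\infty
\qquad\text{as }N\to\infty .
$$
\item[2)] For almost every $a\in(5/16,3/4)$ the following holds whenever
$\beta/\alpha^2\notin\{2/9,\,50/33\}$. There are constants
$R,\sigma_0,c,C>0$, a sequence $N\to\infty$, data \eqref{data} with
$\zeta^0=0$, and modes $k=k_N\ge cN$, such that for every $T>0$
$$
\liminf_{N\to\infty}\ \mu^{-2}k^3|\hat z_k(T\mu^{-3})|\ge c\,\e^{cT}-C .
$$
\end{itemize}
\end{theorem}

So the exponential factor in \eqref{dec2} cannot be removed.

\begin{remark}
If $\gamma\ne0$, the time scale of Theorem \ref{t.1} is the longest on
which the bounds can be uniform in $N$. Indeed, for $\varphi^0=\sin x$
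and $\mu/\eps\to0$ the solution of \eqref{nls} tends to
$\sin x\,\exp(\im\gamma\tau\sin^2x)$, whose $H^1$ norm is unbounded in
$\tau$.
\end{remark}

\section{Construction of the normal form.}\label{S.nf}

\subsection{Notation and statement.}

A polynomial map in $\psi,\bar\psi$ is called \emph{bounded} if it is
bounded on the unit ball of \eqref{norm}, uniformly in $N$. For
sequences, $O(\cdot)$ refers to this norm. We write $\psi^+=\psi$ and
$\psi^-=\bar\psi$.

For $a<3/4$ put $\delta_0=2-\sqrt{1+4a}\in(0,1)$. Let $\Pi$ be the
projection on the modes with $\omega_k\le1+\delta_0/8$; these include
all $k\le cN$, for some $c>0$. Let $Z(f,g,h)$ be the trilinear Fourier
multiplier which sends the three exponentials $\e^{\im\kappa_nj}$,
$n=1,2,3$, to their product times
\begin{equation}\label{m}
m(\kappa_1,\kappa_2,\kappa_3)=
\frac{3\beta+2\alpha^2\big[d_+(\kappa_1,\kappa_2)+d_-(\kappa_1,\kappa_3)
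+d_-(\kappa_2,\kappa_3)\big]}{2\omega(\kappa_1+\kappa_2+\kappa_3)},
\end{equation}
where
$d_\pm(\kappa,\kappa')=[(\omega(\kappa)\pm\omega(\kappa'))^2
-\omega(\kappa+\kappa')^2]^{-1}$.
The symbol $m$ is real, smooth, periodic and even, and $m(0)=\gamma$.

\begin{theorem}\label{t.nf}
Let $0<a<3/4$. There are bounded homogeneous polynomial maps
$\Phi_2,\Phi_3,\Phi_4$, $R_3,G_4,R_5$, of the degree given by the index,
with the following property. In a ball of radius independent of $N$, the
substitution $z=\Phi(\psi)=\psi+\Phi_2(\psi)+\Phi_3(\psi)+\Phi_4(\psi)$
transforms \eqref{eq} into
\begin{equation}\label{nf}
\dot\psi=\im\Omega\psi+\im Z(\psi,\psi,\bar\psi)+\mu^2R_3(\psi)
+G_4(\psi)-G_4(\Pi\psi)+R_5(\psi)+O(\norma\psi^6).
\end{equation}
\end{theorem}

We shall use \eqref{nf} in the variables $\psi=\eps\e^{\im t}u$,
$\tau=\eps^2t$. A prime denotes $d/d\tau$, and
$\Lambda=\eps^{-2}(\Omega-1)$ has eigenvalues $\lambda_k$. For
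$\mu\le\eps$ and $u$ in a bounded set one gets
\begin{equation}\label{u}
u'=\im\Lambda u+\im Z(u,u,\bar u)+r,\qquad
\norma r\le C\eps^2+C\eps\norma{(1-\Pi)u}.
\end{equation}

\subsection{Estimates of products.}

Write a general $2M$-periodic sequence as
$f_j=\sum_k\tilde f_k\e^{\im k\mu j}$, with $k\in\Z/2M\Z$. Let $|k|$ be
the distance from $0$, let $[k]=\max\{1,|k|\}$, and for $r=1,2,3$ put
$$
|f|_r=\max_k[k]^r|\tilde f_k|,\quad
\norma f_r=|f|_r+M^r\Big(\sum_{|k|>M-K}|\tilde f_k|^2\Big)^{1/2},\quad
\norma f_*=\sum_k[k]^{1/2}|\tilde f_k| .
$$
One has $\norma f_*\le C|f|_2$ and
$\norma{fg}_*\le C\norma f_*\norma g_*$. On odd sequences
$\norma\cdot_3$ is equivalent to \eqref{norm}.

Let $g^{(n)}$ be the sequence whose $k$-th coefficient is
$\tilde g_{k-n}$ if $|k-n|\ge|k|/3$, and zero otherwise. A translation
by $n$ moves at most $|n|$ points out of the arc $|k|>M-K$, so
\begin{equation}\label{transl}
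\|g^{(n)}\|_r\le C[n]^{1/2}\norma g_r .
\end{equation}

\begin{lemma}\label{l.prod}
For all $f,g$, and for all odd $u,v$,
\begin{gather}
\norma{fg}_r\le C\big(\norma f_*\norma g_r+\norma f_r\norma g_*\big),
\qquad\norma{fg}_1\le C|f|_2\norma g_1,\label{tame}\\
\norma{suv}_3\le C\norma u_3\norma v_3 .\label{suv}
\end{gather}
The same holds with $|\cdot|_r$ in place of $\norma\cdot_r$ throughout.
\end{lemma}

\begin{proof}
In $\sum_n\tilde f_n\tilde g_{k-n}$, the terms with $|k-n|\ge|k|/3$ are
estimated by \eqref{transl}. The others have $|n|\ge2|k|/3$. Exchanging
$f$ and $g$ in them gives the first inequality. Their sum is also at
most $C|f|_2|g|_1[k]^{-2}\log(2+|k|)$, which gives the second one,
because $K^{1/2}\log M\le CM$.

Let $D^\pm$ be the forward and backward difference quotients of step
$\mu$, and let $\Delta=D^+D^-$. The symbol of $-\Delta$ is comparable to
$|k|^2$. Since $u$ and $v$ are odd and vanish on $M\Z$,
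$$
\Delta(suv)=s\Delta(uv)=(su)\Delta v+(sv)\Delta u
+(D^+uD^+v+D^-uD^-v)\,s .
$$
Likewise $D^+(su)=s^+D^+u$, where $s^+_j=1$ for $0\le j<M$ and
$s_j^+=-1$ for $-M\le j<0$. Summing geometric series gives
$|s^+|_1\le C$ and $|\tilde s_k|\le M^{-1}|\cot(k\mu/2)|$. Hence
$|su|_2\le C|u|_3$, and $\norma s_1\le C$ because $K^{3/2}\le CM$. By
\eqref{tame},
$\norma{\Delta(suv)}_1\le C\norma u_3\norma v_3$. This is \eqref{suv},
since $suv$ has zero mean. The proofs for $|\cdot|_r$ are the same.
\end{proof}

In particular $X_2$ and $X_3$ are bounded. The proof of \eqref{tame}
only involves the moduli of the coefficients, so $Z$ obeys the same
estimates as a product of three factors.

\subsection{Proof of Theorem \ref{t.nf}.}

\emph{The homological equation.} The operator
$\lie F=dF(\psi)\,\im\Omega\psi-\im\Omega F$ multiplies the monomial
$\hat\psi^\pm_{k_1}\cdots\hat\psi^\pm_{k_d}$ in the $k$-th component of
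$F$ by $\im\delta$, where
$\delta=\pm\omega_{k_1}\pm\dots\pm\omega_{k_d}-\omega_k$. Since
$1\le\omega\le2-\delta_0$, one has $\delta_0/2\le|\delta|\le10$ in three
cases:
\begin{itemize}
\item for all quadratic monomials;
\item for the cubic ones which are not of the type $\psi\psi\bar\psi$;
\item for the quartic ones whose four factors belong to the range of
$\Pi$.
\end{itemize}
Choose a Schwartz function $\Theta$ with
$\int\Theta(t)\e^{\im\delta t}dt=1/(\im\delta)$ in this range of
$\delta$. If $F$ consists of such monomials, then
\begin{equation}\label{inv}
\lie^{-1}F(\psi)=\int_\R\Theta(t)\,\e^{-\im t\Omega}
F(\e^{\im t\Omega}\psi)\,dt .
\end{equation}
As $\e^{\im t\Omega}$ is an isometry, $\lie^{-1}F$ is bounded if $F$ is.

Let $Y_d$ be the term of degree $d$ of the transformed vector field.
Comparing equal degrees in $\dot z=d\Phi(\psi)\dot\psi$, we see that
$Y_2=0$ if $\Phi_2=\lie^{-1}X_2$, and that then
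\begin{align*}
\lie\Phi_3+Y_3&=G_3:=X_3+dX_2\,\Phi_2,\\
\lie\Phi_4+Y_4&=G_4:=dX_2\,\Phi_3+X_2(\Phi_2)+dX_3\,\Phi_2-d\Phi_2\,Y_3 .
\end{align*}

\emph{The cubic terms.} Call a map \emph{local} if its $j$-th component
is a finite sum of expressions
\begin{equation}\label{local}
\sum_{n\in\Z^{p+d}}C_n\,s_{j+n_1}\cdots s_{j+n_p}\,
\psi^\pm_{j+n_{p+1}}\cdots\psi^\pm_{j+n_{p+d}},
\end{equation}
with $C_n$ rapidly decreasing and independent of $N$. The operators
$\Omega^{-1}$ and $\e^{\im t\Omega}$ are convolutions with the Fourier
coefficients of $1/\omega$ and $\e^{\im t\omega}$, which are
$O((1+|t|)^l(1+|n|)^{-l})$ for every $l$. So $X_2$ and $X_3$ are local,
and \eqref{inv} preserves locality. Replacing $s$ by $1$ in the
resulting formulas gives the corresponding objects for the chain without
walls.

For that chain, $\Phi_2+\bar\Phi_2$ multiplies a product of two
exponentials by $\alpha d_\pm$. Hence the part of $G_3$ of type
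$\psi\psi\bar\psi$ is $\im Z$, with the symbol \eqref{m}. With walls this
part is $\im Z+Z^{\rm w}$, where $Z^{\rm w}$ has the form \eqref{local}
with $s_{j+n_1}s_{j+n_2}-1$ in place of the product of signs. This factor
vanishes unless ${\rm dist}(j,M\Z)\le|n|$. In that case, for odd $f$,
$$
|f_{j+n_i}|\le2\mu|n|\Lip f,\qquad|\sin k\mu j|\le|n|\sin k\mu,
\qquad\text{where }\Lip f:=\sum_ll|\hat f_l|\le C\norma f .
$$
So the $k$-th coefficient of $Z^{\rm w}(f,g,h)$ is at most
$C\mu^4\sin(k\mu)\Lip f\Lip g\Lip h$. Put
$\Phi^{\rm w}=\im(\Omega-1)^{-1}Z^{\rm w}$. From
$\omega_k-1\ge c\mu^2k^2$ and $\mu K^{3/2}\le C$ we get
\begin{equation}\label{wall}
\norma{\Phi^{\rm w}(f,g,h)}\le C\mu\Lip f\Lip g\Lip h .
\end{equation}
Since $\Phi^{\rm w}$ is of type $\psi\psi\bar\psi$,
$$
\lie\Phi^{\rm w}=Z^{\rm w}+d\Phi^{\rm w}(\psi)\,\im(\Omega-1)\psi
=:Z^{\rm w}-\mu^2R_3 .
$$
The map $R_3$ is bounded, by \eqref{wall} and
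$\Lip((\Omega-1)\psi)\le C\mu\norma\psi$. We take
$\Phi_3=\lie^{-1}(G_3-\im Z-Z^{\rm w})+\Phi^{\rm w}$, which gives
$Y_3=\im Z+\mu^2R_3$.

\emph{The higher terms.} We take $\Phi_4=\lie^{-1}(G_4\circ\Pi)$. The
transformed field is analytic and bounded in a ball independent of $N$,
and \eqref{nf} is its Taylor expansion.\qed

\subsection{Computation of the transformation.}

\begin{lemma}\label{l.tail}
Let $0<a<3/4$. Assume that $z$ has only odd modes and that
$|\hat z_l|\le C(\eps\e^{-\sigma l}+\eps^2l^{-3})$. Then, for odd $k$,
$$
\widehat{\Phi_2(z)}_k=-\frac{\alpha c_k}{\mu^2\omega_k}
\Big[\frac{z_1^2}{2-\omega_k}-\frac{2|z_1|^2}{\omega_k}
-\frac{\bar z_1^2}{2+\omega_k}\Big]
+O\big(\eps^2k^{-3}(k^{-1}+\eps)\big).
$$
\end{lemma}

\begin{proof}
For odd $n$ one has $\sum_{j=1}^N\sin n\mu j=\cot(n\mu/2)$. Together with
$$
\cot x+\cot y+\cot w-\cot(x+y+w)
=\frac{\sin(x+y)\sin(y+w)\sin(w+x)}{\sin x\sin y\sin w\sin(x+y+w)}
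$$
this gives, for odd $k,l,n$,
\begin{equation}\label{B}
B_{kln}:=\frac2M\sum_{j=1}^N\sin k\mu j\,\sin l\mu j\,\sin n\mu j
=-\frac{\sin k\mu\,\sin l\mu\,\sin n\mu}
{2M\prod_{\pm,\pm}\sin\frac{(k\pm l\pm n)\mu}2}.
\end{equation}
By construction
$$
\widehat{\Phi_2(z)}_k=\frac\alpha{2\omega_k}\sum_{l,n}\sum_{\pm,\pm}
\frac{B_{kln}\,\hat z_l^\pm\hat z_n^\pm}{\pm\omega_l\pm\omega_n-\omega_k}.
$$
The map $\Phi_2$ is also bounded for $|\cdot|_3$. So removing from $z$
the modes above $k/4$ changes both sides of the claim by an admissible
error. For $l,n\le k/4$ we replace $B_{kln}$ by
$-2\mu^{-2}c_k\sin l\mu\sin n\mu$, and $\omega_l,\omega_n$ by $1$. The
relative error is $O((l+n)/k)$. It is admissible because
$\sum_{l\le k}l^2|\hat z_l|\le C\eps(1+\eps\log k)$. Finally
$\sum_l\hat z_l\sin l\mu=z_1$.
\end{proof}

\section{Proof of Theorems \ref{t.1} and \ref{t.2}}\label{S.dec}

By reversibility it is enough to consider $t\ge0$.

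\subsection{The time scale of the NLS.}

By Lemma \ref{l.nls}, $\varphi(\cdot,\tau)$ is a $(C,\sigma)$-profile for
$\tau\le T$. Put $v_j=\varphi(\mu j,\tau)$. Sampling preserves the
exponential decay of the coefficients. It also commutes with the
multipliers $\Omega$ and $Z$, because their symbols are periodic. Since
$\omega(\kappa)=1+a\kappa^2/2+O(\kappa^4)$ and
$m=\gamma+O(|\kappa|^2)$, we get
$$
v'=\im\Lambda v+\im Z(v,v,\bar v)+O(\mu^4\eps^{-2}+\mu^2).
$$
Moreover $u(0)=v(0)+O(\eps)$, and $r=O(\eps)$ in \eqref{u} as long as
$\norma{u-v}\le1$. The linear flow is isometric, so Gronwall's lemma
gives $\norma{u-v}\le C\eps$ for $\tau\le T$. Since $z=\psi+O(\eps^2)$,
Theorem \ref{t.1} follows.\qed

\subsection{The bootstrap assumption.}

In the rest of this section $\eps=\mu$ and $N$ is large. We identify $u$
with the trigonometric polynomial $\sum_{k\le N}\hat u_k\sin kx$, and we
put $\norma u_{H^1}^2=\sum k^2|\hat u_k|^2$. The mass and the energy of
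\eqref{nls} are
$$
I(u)=\sum_k|\hat u_k|^2,\qquad
H_{\rm NLS}(u)=\frac1\pi\int_0^\pi\big(a|u_x|^2+\gamma|u|^4\big)dx .
$$
The integrability of the NLS is used only through the next lemma, which
is proved in the appendix.

\begin{lemma}\label{l.gap}
For every $\varrho>0$ there exist $k_0,C_0$ and complex valued real
analytic functions $F_k$, $k\ge k_0$, on the ball
$\norma u_{H^1}<\varrho$ of odd functions, with the following
properties. The modulus $|F_k|$ is constant along smooth solutions of
\eqref{nls} in this ball. Moreover, let $W_l=\min\{\e^{\sigma|l|},B\}$
with any $\sigma\ge0$ and $B\ge1$, and assume
\begin{equation}\label{hyp}
\sum_ll^2W_l^2|\hat u_l|^2<\varrho^2,\qquad
\sup_ll^3W_l|\hat u_l|\le A_0
\end{equation}
for some $A_0\ge1$. Then
\begin{align}
|F_k(u)-\hat u_k|&\le C_0A_0k^{-13/4}/W_k,\label{F1}\\
|dF_k(u)f-\hat f_k|&\le C_0A_0k^{-1/2}
\sum_{l\ge1}(1+|k-l|)^{-11/4}l^{1/4}|\hat f_l| .\label{F2}
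\end{align}
\end{lemma}

We fix the constants in the following order. By the Gagliardo--Nirenberg
inequality there is $R_1$ such that $\norma u_{H^1}\le R_1$ as long as
$I$ and $H_{\rm NLS}$ exceed their initial values by at most $1$. Apply
Lemma \ref{l.gap} with $\varrho=3R_1+1$, and increase $k_0$ so that
$C_0k_0^{-1/4}\le1/8$. Since $u(0)$ differs from the sampled $\varphi^0$
by $O(\mu)$, there is an integer $A_0\ge\max\{k_0,6R_1k_0^3\}$ with
\begin{equation}\label{init}
k^3|\hat u_k(0)|\le\tfrac14A_0\e^{-\sigma_0k/2}+C\mu,\qquad
M^3\norma{\hat u(0)}_{\ell^2(E)}\le C\mu .
\end{equation}
Put $\sigma=\min\{\sigma_0/2,1/A_0\}$ and
$$
L=\mu^{-\delta_1},\qquad A(\tau)=A_1\e^{A_1\mu\tau},\qquad
w_k(\tau)=k^{-3}\max\{A_0\e^{-\sigma k},\mu A(\tau)\}.
$$
The small absolute constant $\delta_1>0$ is chosen in
sect.~\ref{ss.high}, and $A_1\ge1$ is chosen last. We work on an
interval $[0,\tau_*]$ on which $A\le L$ and
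\begin{equation}\label{boot}
|\hat u_k|\le w_k\quad(1\le k\le N),\qquad
M^3\norma{\hat u}_{\ell^2(E)}\le\mu A .
\end{equation}
We shall improve these inequalities by a factor $3/4$. \emph{The
constants $C$ in this section may depend on $A_0$ and $\sigma$, but not
on $A_1$.} By \eqref{boot} and \eqref{u},
\begin{equation}\label{r}
\norma u\le A_0+1,\qquad\norma r\le C\mu^2A .
\end{equation}

\subsection{The low modes.}

Let $\rho=u'+\im\frac a2u_{xx}-\im\gamma|u|^2u$. This is a trigonometric
polynomial of degree at most $3N$. We claim that
\begin{equation}\label{rho}
|\hat\rho_l|\le CA\,(\mu^2l^{-3}+\mu^3l).
\end{equation}
Write $w_l=A_0l^{-3}/W_l$, where
$W_l=\min\{\e^{\sigma|l|},A_0/(\mu A)\}$ is submultiplicative. Extend $w$
evenly to $\Z$, with $w_0=0$. Then, for $l\ne0$,
$$
(w*w*w)_l\le Cw_l,\qquad((n^2w_n)*w*w)_l\le Cl^2w_l .
$$
One has $|\lambda_l-al^2/2|\le C\mu^2l^4$ and
$|m(l_1\mu,l_2\mu,l_3\mu)-\gamma|\le C\mu^2\sum l_i^2$. So the linear
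terms, and the cubic terms with $|l_1+l_2+l_3|\le N$, contribute at most
$C\mu^2l^4w_l$ to $\hat\rho_l$. The other cubic terms, aliased or not,
contribute at most $Cw_M\le C\mu^4A$. Together with \eqref{r} this proves
\eqref{rho}.

The gradients of $I$ and $H_{\rm NLS}$ at $u$ have coefficients $O(1/l)$.
By \eqref{rho} the time derivatives of these functionals are
$O(\mu^2A)$. Since
\begin{equation}\label{intA}
\mu^2\int_0^\tau A\le\frac{\mu A(\tau)}{A_1}\le\mu L,
\end{equation}
we get $\norma u_{H^1}\le R_1$. In particular
\begin{equation}\label{verylow}
|\hat u_k|\le R_1\le\tfrac12w_k\qquad(k<k_0).
\end{equation}
Splitting the sum at $l=A_0$ we also get
$\sum l^2W_l^2|\hat u_l|^2\le\e^2R_1^2+1$, so \eqref{hyp} holds.

Since $|F_k|^2$ is conserved by the NLS,
$(|F_k(u)|^2)'=2\,{\rm Re}(\bar F_k\,dF_k(u)\rho)$. By \eqref{F2} and
\eqref{rho}, $|dF_k(u)\rho|\le CA(\mu^2k^{-3}+\mu^3k)$. For
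$k\le K=\mu^{-1/4}$ this is at most $CA\mu^2k^{-3}$. Using \eqref{F1} at
the times $0$ and $\tau$ we conclude that
\begin{equation}\label{low}
\big||\hat u_k(\tau)|-|\hat u_k(0)|\big|
\le2C_0k^{-1/4}w_k(\tau)+C\mu^2k^{-3}\int_0^\tau A
\qquad(k_0\le k\le K).
\end{equation}

\subsection{The high modes.}\label{ss.high}

Let $P$ be the projection on the modes $k>L$. Put $\xi=Pu$ and
$v=u-\xi$. By \eqref{boot}, $\norma\xi\le2\mu A$ and
$\norma\xi_*\le C\mu AL^{-3/2}\le C\mu L^{-1/2}$. Estimating by
\eqref{tame} the terms which are at least quadratic in $\xi$, we get
\begin{align}
v'&=Y(v)+O(\mu A),\qquad
Y(v):=\im\Lambda v+\im(1-P)Z(v,v,\bar v),\label{v}\\
\xi'&=\im\Lambda\xi+\im P\big[2Z(\xi,v,\bar v)+Z(v,v,\bar\xi)\big]
+f_0+Pr+O(\mu^2AL^{-1/2}).\label{xi}
\end{align}
Here $f_0=\im PZ(v,v,\bar v)$ is supported in $k\le3L$.

Let $g$ and $h$ be the multipliers with the real even symbols
$g(\kappa)=2m(\kappa,0,0)$ and $h(\kappa)=m(0,0,\kappa)$. We write the
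second term on the right of \eqref{xi} as
$\mathsf H(v)\xi+\mathsf Q(v)\xi$, where
$$
\mathsf H(v)\xi=\frac\im2P\big[g(|v|^2\xi)+|v|^2g\xi
+h(v^2\bar\xi)+v^2h\bar\xi\big].
$$
If $l_1,l_2$ are the frequencies of the two factors $v^\pm$, the symbol
of $\mathsf Q$ is $O(\mu(|l_1|+|l_2|))$. As $|l_1+l_2|\le2L$, estimate
\eqref{transl} applies. Since $\sum l^{3/2}|\hat v_l|\le C\norma v$, it
gives
\begin{equation}\label{Q}
\norma{\mathsf Q(v)\xi}\le C\mu\norma v^2\norma\xi .
\end{equation}

Call an operator \emph{Hamiltonian} if, in the sine basis, it has the
form $\xi\mapsto\im(\mathcal A\xi+\mathcal B\bar\xi)$ with $\mathcal A$
Hermitian and $\mathcal B$ symmetric. These operators form a Lie algebra,
which contains $\mathsf H(v)$.

\begin{lemma}\label{l.adiab}
There is a real linear operator $\mathsf U(v)$, with
$\|\mathsf U^{\pm1}-1\|\le\mu^{1/5}$, such that $\eta=\mathsf U^{-1}\xi$
satisfies
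\begin{equation}\label{eta}
\eta'=\im\Lambda\eta+\mathsf D(v)\eta+f_0+\mathsf Q(v)\xi+Pr
+O(\mu^2AL^{-1/2}).
\end{equation}
The operator $\mathsf D(v)$ decouples the block $E$ from the other
modes, and acts on it as $\im$ times a Hermitian matrix. For
$K\le k\le M-K$ the $k$-th component of $\mathsf D(v)\eta$ is
\begin{equation}\label{D}
\im\big(\tfrac12g(k\mu)I(v)+D_k(v)\big)\hat\eta_k .
\end{equation}
Here $D_k$ is a real polynomial, invariant under
$v\mapsto\e^{\im\vartheta}v$. On bounded sets it is $O(\mu^{1/5})$
together with its differential.
\end{lemma}

\begin{proof}
Say that a Hamiltonian operator $\mathsf S(v)$ on the modes $k>L$ has
\emph{order $n$} if, for some absolute constant $p$, its entries vanish
for $|k-l|>pL$ and are polynomials in $\hat v,\bar{\hat v}$ of degree at
most $p$, with coefficients $O(L^pK^{-n})$. For bounded $v$, the norms of
$\mathsf S$ and $d\mathsf S$ are then $O(L^pK^{-n})$, with a larger $p$.
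The operator $\mathsf H$ has order $0$. Orders add under commutators, and
$d\mathsf S(v)Y(v)$ has the same order as $\mathsf S$. We shall perform a
fixed finite number of these operations. So we can choose $\delta_1$ such
that $L^{p+1}\le\mu^{-1/100}$ for every $p$ that occurs.

Call the entry $\mathcal B_{kl}$ \emph{removable} if $k,l>K/2$. Call
$\mathcal A_{kl}$ removable if, in addition, $k\ne l$ and $k,l$ are not
both in $E$. The commutator with $\im\Lambda$ multiplies
$\mathcal A_{kl}$ by $\im(\lambda_k-\lambda_l)$ and $\mathcal B_{kl}$ by
$\im(\lambda_k+\lambda_l)$. From
$\omega_k^2-\omega_l^2=4a\sin\frac{(k-l)\mu}2\sin\frac{(k+l)\mu}2$ we get
$$
|\lambda_k-\lambda_l|\ge c\min\{k+l,\,2M-k-l\}\quad(k\ne l),\qquad
\lambda_k\ge ck^2 .
$$
So on removable entries these factors have modulus at least $cK$.

Suppose that the linear operator in the equation is
$\im\Lambda+\mathsf D+\mathsf R$, where $\mathsf D$ has order $0$ and no
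removable entries, and $\mathsf R$ has order $n$. Initially
$\mathsf D=0$, $\mathsf R=\mathsf H$ and $n=0$. By division we find a
Hamiltonian $\mathsf S$ of order $n+1$, with only removable entries, such
that $[\im\Lambda,\mathsf S]+\mathsf R$ has none. We add this last
operator to $\mathsf D$. The substitution $\xi=\e^{\mathsf S}\tilde\xi$
changes the linear operator into
$$
\e^{-\mathsf S}(\im\Lambda+\mathsf D+\mathsf R)\e^{\mathsf S}
-\e^{-\mathsf S}(\e^{\mathsf S})' ,
$$
with the old $\mathsf D$. Expand this in iterated commutators and use
\eqref{v}. Besides $\im\Lambda$ and the new $\mathsf D$ one finds three
kinds of terms:
\begin{itemize}
\item those containing the remainder of \eqref{v}, of total norm
$O(\mu AL^p/K)=O(\mu^{6/5})$;
\item the other terms with more than five factors $\mathsf S$, of total
norm $O(L^pK^{-5})=O(\mu^{6/5})$;
\item finitely many terms of order $n+1$, which form the new $\mathsf R$.
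\end{itemize}
After five steps $\mathsf R$ also has norm $O(\mu^{6/5})$. Let
$\mathsf U$ be the product of the five exponentials. It leaves $f_0$
unchanged, and it changes $\mathsf Q\xi+Pr$ by $O(\mu^{11/5}A)$. This
proves \eqref{eta}.

The band width of $\mathsf D$ is less than $K/2$, so its rows and columns
with $k\ge K$ have the stated form. For $K\le k\le M-K$ the entry
$\mathcal A_{kk}$ of $\mathsf H$ is $\frac12g(k\mu)I(v)$, and all later
contributions have order at least $1$. Finally, the construction commutes
with a simultaneous rotation of the phases of $v$ and $\xi$, which gives
the invariance of $D_k$.
\end{proof}

The first two terms on the right of \eqref{eta} preserve
$\norma{\hat\eta}_{\ell^2(E)}$ and each $|\hat\eta_k|$ with
$K\le k\le M-K$. On these modes the other terms are $O(\mu^2A)$, by
\eqref{r} and \eqref{Q}. Hence
\begin{equation}\label{high}
k^3\big||\hat u_k(\tau)|-|\hat u_k(0)|\big|
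\le C\mu^{6/5}A(\tau)+C\mu^2\int_0^\tau A\qquad(K\le k\le M-K),
\end{equation}
and the same bound holds for the variation of
$M^3\norma{\hat u}_{\ell^2(E)}$.

\subsection{End of the proof of Theorem \ref{t.2}.}

By \eqref{init}, \eqref{intA}, \eqref{verylow}, \eqref{low} and
\eqref{high}, the inequalities \eqref{boot} hold with their right hand
sides multiplied by $\frac12+C/A_1$. Choose $A_1$ so large that this is
at most $3/4$ and that \eqref{boot} is strict at $\tau=0$. By continuity
\eqref{boot} holds as long as $A\le L$, hence for
$\tau\le c\mu^{-1}\log N$.

Let $\varphi^t$ be $\e^{\im t}$ times the part of $u$ made of the modes
with $A_0\e^{-\sigma k}\ge\mu A$. The rest of $u$ has norm at most
$2\mu A$, and $z=\psi+O(\mu^2)$. This gives \eqref{dec2}.\qed

\section{Proof of Theorem \ref{t.3}}\label{S.law}

In both ranges of time, $z$ and $\psi$ are equal to $\eps$ times a
sampled $(C,\sigma)$-profile, up to $O(\eps^2)$. This gives the upper
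bounds in 1). Put $U=\e^{-\im t}\psi_1/(\eps\mu)$. Since
$|f_1|\le\mu\Lip f$, we have
$z_1/(\eps\mu)=\e^{\im t}U+O(\eps)$. From \eqref{nf} and
$\Lip((\Omega-1)\psi)\le C(\mu^2\eps+\mu\eps^2)$ we get, for
$k\ge\log^2\eps$,
\begin{equation}\label{slow}
|\dot U|\le C\eps^2,\qquad|\hat\psi_k|\le C\eps^2k^{-3},\qquad
\Big|\frac d{dt}\big(\e^{-\im\omega_kt}\hat\psi_k\big)\Big|
\le C\eps^4k^{-3}.
\end{equation}
As $z=\psi+\Phi_2(z)+O(\eps^3)$, Lemma \ref{l.tail} gives
\begin{equation}\label{four}
\omega_k\hat z_k=\omega_k\hat\psi_k-\alpha\eps^2c_k
\Big[\frac{\e^{2\im t}U^2}{2-\omega_k}-\frac{2|U|^2}{\omega_k}
-\frac{\e^{-2\im t}\bar U^2}{2+\omega_k}\Big]
+O\big(\eps^2k^{-3}(k^{-1}+\eps)\big).
\end{equation}
The four terms oscillate with the frequencies $\omega_k,2,0,-2$, which
are separated by at least $\delta_0$. We take the square of the modulus
and integrate the cross terms by parts, using \eqref{slow}. The result is
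\begin{align}
\langle\E_k\rangle={}&\omega_k^2\langle|\hat\psi_k|^2\rangle
+\alpha^2\eps^4c_k^2\Big(\frac1{(2-\omega_k)^2}+\frac4{\omega_k^2}
+\frac1{(2+\omega_k)^2}\Big)J\nonumber\\
&+O\big(\eps^4k^{-6}(t^{-1}+k^{-1}+\eps)\big).\label{aver}
\end{align}

At $t=0$ one has $\hat z_k=0$ and $U=b+O(\eps)$. So \eqref{four} gives
\begin{equation}\label{seed}
\omega_k\hat\psi_k(0)=\alpha\eps^2b^2c_k\,
\frac{4(\omega_k^2-2)}{\omega_k(4-\omega_k^2)}
+O\big(\eps^2k^{-3}(k^{-1}+\eps)\big).
\end{equation}
For $\eps=\mu$, \eqref{low} and \eqref{high} show that $|\hat\psi_k|$
changes by $O(\mu^2k^{-3}(k^{-1/5}+\mu^3t))$. This proves 2).

For $k\le\theta N$ one has $c_k\ge ck^{-3}$. By \eqref{aver}, it remains
only to bound $J$ from below. By \eqref{slow}, $|U|\ge b/2$ for
$t\le c\eps^{-2}$, which settles all times of order $\eps^{-2}$.

Let now $\eps=\mu$ and $t\le T\mu^{-3}$, and divide $[0,t]$ into
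intervals of length $\mu^{-2}$. On each of them, by Theorems \ref{t.1}
and \ref{t.2}, $|U|=|\varphi_x(0,\tau)|+O(\mu)$ for some solution
$\varphi$ of \eqref{nls}, $0\le\tau\le1$. Its datum is a
$(C,\sigma)$-profile, and has mass at least $b^2/2$ by the conservation
of $H$. Such data form a compact set in $H^2$, on which
$\int_0^1|\varphi_x(0,\tau)|^4d\tau$ is continuous. If this integral
vanished, then $\varphi=\varphi_x=0$ at $x=0$ for $0\le\tau\le1$. By the
equation and induction, all $x$-derivatives would vanish there, and
$\varphi$ would be zero by analyticity. So the integral has a positive
minimum, and $J\ge c$.\qed

\section{Proof of Theorem \ref{t.4}}\label{S.opt}

\subsection{Resonance of the second harmonic.}

Let $a\ge3/4$, and assume that $|\zeta(t)|_3\le C$ for $t\le1/\mu$ along
a sequence $N\to\infty$. For these times $\varphi=\sin x+O(\mu)$, so
$z_j=\mu\e^{\im t}\sin\mu j$ up to $O(\mu^2)$ in the norm $|\cdot|_3$. By
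\eqref{eq} and Lemma \ref{l.prod}, for odd $k\ge cN$,
$$
\frac d{dt}\hat z_k=\im\omega_k\hat z_k
+\frac{\im\alpha\mu^2}{2\omega_k}B_{k11}(2\cos t)^2+O(\mu^6),
\qquad\hat z_k(0)=0 .
$$
If $a>3/4$, let $k$ be the odd integer for which $\omega_k$ is closest to
$2$. If $a=3/4$, take $k$ odd with $\pi-k\mu=\mu^{1/2}+O(\mu)$. In both
cases $|\omega_k-2|\le C\mu$, and $|B_{k11}|\ge c\mu^{7/2}$ by \eqref{B}.
Integrating up to $t=c'/\mu$, with $c'$ small, we get
$|\hat z_k|\ge c\mu^{9/2}-C\mu^5$. This contradicts
$|\hat z_k|\le C\mu^5$, and proves 1).\qed

\subsection{The long wave.}

We turn to 2). Let $5/16<a<3/4$, and define $\kappa_*\in(0,\pi)$ by
$\omega(\kappa_*)=3/2$.

For small $b>0$ the equation $-\frac a2\phi_{xx}+\gamma\phi^3=\varpi\phi$
has a branch of real solutions with only odd modes,
$$
\phi_b=b\sin x+O(b^3),\qquad I(\phi_b)=b^2,\qquad
\varpi_b=\frac a2+\frac34\gamma b^2+O(b^4).
$$
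It is obtained by bifurcation from a simple eigenvalue in a space of
functions analytic in a strip, so the $\phi_b$ are
$(R,\sigma_0)$-profiles. We take $z_j(0)=\mu\phi_b(\mu j)$, with $b$ in a
fixed interval $[b_1,b_2]$, where $0<b_1<b_2$ and $b_2$ is small. Define
$\tilde b=b+O(\mu)$ by $\tilde b^2=I(u(0))$, and put
$$
\phi=\phi_{\tilde b},\qquad\varpi=\varpi_{\tilde b},\qquad
v_0=\e^{\im\varpi\tau}\sum_{l\le L}\hat\phi_l\sin lx .
$$
From now on $\tau\le T/\mu$, and error terms may depend on $T$.

\begin{lemma}\label{l.orb}
One has $I(u)=\tilde b^2+O(\mu^2)$ and
$\norma{u-v_0}\le C\mu\log^2N$.
\end{lemma}

\begin{proof}
The function $M^{-1}H\circ\Phi$ is a first integral of \eqref{nf}, which
has no quadratic terms. So its cubic part is invariant under
$\e^{\im t\Omega}$. This part therefore vanishes, because
$\omega_k\pm\omega_l\pm\omega_n\ne0$. Thus
$\sum\omega_k^2|\hat u_k|^2$ is constant up to $O(\mu^2)$. It differs
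from $I(u)$ by $O(\mu^2)$, which proves the first claim.

Let $(\cdot,\cdot)$ be the real scalar product associated with $I$. Write
$u=\e^{\im\vartheta}(\phi+\chi)$, with $\chi=\chi_1+\im\chi_2$ and
$(\chi_2,\partial_b\phi)=0$. Initially $\vartheta$ and
$\norma\chi_{H^1}$ are $O(\mu)$. By the first claim,
\begin{equation}\label{orth}
(\chi_1,\phi)=O(\mu^2+\norma\chi_{H^1}^2).
\end{equation}
The functional $\mathcal F=H_{\rm NLS}-\varpi I$ has a critical point at
$\phi$. Its quadratic part there is
$(\mathcal N_+\chi_1,\chi_1)+(\mathcal N_-\chi_2,\chi_2)$, where
$\mathcal N_\pm=-\frac a2\partial_x^2-\varpi+(2\pm1)\gamma\phi^2$. These
operators are close to $-\frac a2(\partial_x^2+1)$, while
$\phi/\tilde b$ and $\partial_b\phi$ are close to $\sin x$. Hence, as
long as $\chi$ is small,
$$
\mathcal F(u)-\mathcal F(\phi)\ge c\norma\chi_{H^1}^2-C\mu^4 .
$$
By \eqref{rho} we have $\norma\rho_{H^{-1}}\le C\mu^2$, and by
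\eqref{boot} we have $l^3|\hat\chi_l|\le C(\e^{-\sigma l}+\mu)$.
Therefore
$$
|\mathcal F(u)'|=|d\mathcal F(u)\rho|
\le C\sum_{l\le3N}l^2|\hat\chi_l||\hat\rho_l|+C\mu^2\norma\chi_{H^1}
\le C\mu^2\norma\chi_{H^1}+C\mu^3 .
$$
Integration and a continuity argument give $\norma\chi_{H^1}\le C\mu$.

The equation for $\chi_2$ now reads
$\chi_2'=-(\vartheta'-\varpi)(\phi+\chi_1)+\mathcal N_+\chi_1+O(\mu^2)$
in $H^{-1}$. Take the scalar product with $\partial_b\phi$, and use
$\mathcal N_+\partial_b\phi=(\partial_b\varpi)\phi$ and \eqref{orth}.
This gives $\vartheta'=\varpi+O(\mu^2)$, so that
$\norma{u-v_0}_{H^1}\le C\mu$. We use this bound for the modes
$l\le C\log N$, and \eqref{boot} for the others.
\end{proof}

\subsection{The resonant coefficient.}

\begin{lemma}\label{l.five}
Let $k\mu\to\kappa_*$. Put
$\psi_j=V\,v_0(\mu j,0)+\mathcal W\sin k\mu j$, and let $\im\Gamma$ be
the coefficient of $V^3\overline{\mathcal W}$ in the $k$-th component of
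$G_4(\psi)$. Then
$$
\Gamma=\frac1{3\pi}\Big(\frac56\alpha^3-\frac{15}4\alpha\beta\Big)
\int_0^\pi\phi^3dx+o(1).
$$
\end{lemma}

\begin{proof}
By \eqref{wall}, $G_4$ is local up to a map of norm $O(\mu)$. In
\eqref{local}, for $1\le j\le N$, we may replace the shifted values of
$v_0$ by $\phi(\mu j)$, and all the signs by $1$. The error is $O(\mu)$
uniformly in $j$, because $\phi$ is smooth and vanishes at the walls. So
the term under study equals
$\im m_4\phi(\mu j)^3\sin k\mu j+o(1)$. Here $\im m_4$ is the analogous
coefficient for the chain without walls and
$\psi_j=V+\mathcal W\sin\kappa_*j$. Projection on the mode $k$ gives
$\Gamma=m_4\pi^{-1}\int_0^\pi\phi^3+o(1)$.

To compute $m_4$, put $q_j=Q+y\sin\kappa_*j$ in the chain without walls.
To first order in $y$,
$$
\ddot Q+Q+\alpha Q^2+\beta Q^3=0,\qquad
\ddot y+\tfrac94y+(2\alpha Q+3\beta Q^2)y=0 .
$$
Expand a solution in powers of $V\e^{\im t}$ and
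$\overline{\mathcal W}\e^{-3\im t/2}$, treating the conjugate amplitudes
as independent and equal to zero. After the substitution
$z=\psi+\Phi_2+\Phi_3$ the field has no quadratic part, and its quartic
part is $G_4$. So the first secular term of $\psi$ is
$\im m_4t\,V^3\overline{\mathcal W}\e^{3\im t/2}$. This is also the first
secular term of $z$, and we compute it in the original variables.

The first three coefficients of $Q$ are $1$, $\frac\alpha3$ and
$\frac{\alpha^2}{12}+\frac\beta8$. Those of $2\alpha Q+3\beta Q^2$ are
$$
U_1=2\alpha,\qquad U_2=\tfrac23\alpha^2+3\beta,\qquad
U_3=\tfrac16\alpha^3+\tfrac94\alpha\beta .
$$
The coefficients of $V\overline{\mathcal W}$ and
$V^2\overline{\mathcal W}$ in $y$ are $y_1=-U_1/2=-\alpha$ and
$y_2=-(U_2+U_1y_1)/2=\frac23\alpha^2-\frac32\beta$. By \eqref{eq},
$2\omega(\kappa_*)m_4=U_3+U_2y_1+U_1y_2
=\frac56\alpha^3-\frac{15}4\alpha\beta$.
\end{proof}

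\subsection{Tuning and growth.}

Put $\omega_0=1+\mu^2\varpi$ and
$\nu=\lambda_k+\frac12g(k\mu)\tilde b^2+D_k(v_0)$. The number $\nu$ does
not depend on time. We look for an odd $k$, and for $b$, such that
\begin{equation}\label{res}
1+\mu^2\nu=\tfrac32\omega_0 .
\end{equation}
By \eqref{m}, $g(\kappa_*)=2\beta-\frac53\alpha^2$. So, for
$k\mu\to\kappa_*$, equation \eqref{res} reads
$\mu^{-2}(\omega_k-\frac32)=\mathcal G(b)+o(1)$. The error is continuous
and uniform in $b$, and
$$
\mathcal G(b)=\tfrac32\varpi_b-\tfrac12g(\kappa_*)b^2
=\tfrac34a+\big(\tfrac{11}{16}\beta-\tfrac{25}{24}\alpha^2\big)b^2+O(b^4).
$$
Since $\beta/\alpha^2\ne50/33$, $\mathcal G$ is strictly monotone on
$[b_1,b_2]$.

For almost every $\theta$, each open interval $\mathcal J$ contains
numbers $M(k-M\theta)$ with $k$ odd and $M$ arbitrarily large. To see
this, fix $\mathcal J$ with rational ends and fix $n$. Let $\mathcal S$
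be the set of irrational $\theta$ for which there is no such number with
$M>n$. Each $\theta\in\mathcal S$ has infinitely many convergents $k/M$
with $k$ odd. For each of them with $M>n$, the interval
$\{\theta':M(k-M\theta')\in\mathcal J\}$ misses $\mathcal S$, has length
$|\mathcal J|M^{-2}$, and lies within $CM^{-2}$ of $\theta$. So
$\mathcal S$ contains no density point, and has measure zero.

We apply this to $\theta=\kappa_*/\pi$, which is a diffeomorphic function
of $a$. When $M(k-M\theta)$ is bounded,
$$
\mu^{-2}(\omega_k-\tfrac32)=\frac1\pi\frac{d\omega}{d\kappa}(\kappa_*)\,
M(k-M\theta)+o(1).
$$
By the intermediate value theorem, for almost every $a$ there is a
sequence $N\to\infty$ along which \eqref{res} holds with some odd $k$ and
some $b\in[b_1,b_2]$. This choice does not depend on $T$.

We now study $y=M^3\mu^{-1}\e^{-\im\nu\tau}\hat\eta_k$, which is bounded.
By Lemma \ref{l.orb}, the real factor in \eqref{D} is
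$\nu-\lambda_k+o(\mu)$. By the same lemma, \eqref{Q} and \eqref{nf},
\begin{align*}
\mathsf Q(v)\xi+r={}&\mu^2\e^{-\im t}(R_3+R_5)(\e^{\im t}v_0)\\
&+\mathsf Q(v_0)\xi
+\mu\,\e^{-\im t}dG_4(\e^{\im t}v_0)\big[\e^{\im t}(1-\Pi)\xi\big]
+o(\mu^2).
\end{align*}
Insert this in \eqref{eta}. Errors $o(\mu^2)$ change $y$ by $o(1)$ over
the whole time interval. We integrate the other terms after
multiplication by $\e^{-\im\nu\tau}$.

By \eqref{res}, the terms containing $R_3$ and $R_5$ have
$\tau$-frequencies $\mu^{-2}(n-\frac32)\omega_0$ with $n\in\Z$. They
contribute $o(1)$ to $y$.

In the terms linear in $\xi$, write $\xi=\e^{\im\Lambda\tau}\tilde\xi$.
By \eqref{xi}, $\|\tilde\xi\|+\|\tilde\xi'\|\le C\mu$. The $l$-th
coefficient of $\tilde\xi^\pm$ is multiplied by an exponential of
$\tau$-frequency
$$
\mu^{-2}\big((n-\tfrac32)\omega_0\pm\omega_l\big).
$$
Here $n\in\{\pm1,\pm3\}$ for $dG_4$, while $(n,\pm)$ is $(0,+)$ or
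$(2,-)$ for $\mathsf Q$. Recall that $1\le\omega_l<2$ and
$\omega_k=\frac32+O(\mu^2)$. So these frequencies have modulus at least
$c/\mu$, unless $l=k$ and $(n,\pm)$ is $(0,+)$ or $(3,-)$. Apart from
these two cases, division by the frequencies is a diagonal operator of
norm $O(\mu)$. One integration by parts then shows that the total
contribution to $y$ is $O(\mu)$.

In the case $l=k$, $(0,+)$, the coefficient is the diagonal entry of
$\mathsf Q(v_0)$, namely
$$
\frac\im2\sum_{n\le L}\hat\phi_n^2\sum_\pm
\big[m(k\mu,\pm n\mu,\mp n\mu)-m(k\mu,0,0)\big]=O(\mu^2),
$$
which is negligible. The case $l=k$, $(3,-)$, is that of Lemma
\ref{l.five}. Since $\xi-\eta=o(\mu)$, we obtain
$$
y(\tau)=y(0)+\im\mu\Gamma\int_0^\tau\bar y+o(1).
$$
Pass to a subsequence along which $b$ converges. Then $\Gamma$ tends to a
real $\Gamma_0$, which is nonzero because $\beta/\alpha^2\ne2/9$. By
Lemma \ref{l.tail}, formula \eqref{seed} holds with $\partial_x\phi_b(0)$
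in place of $b$. As $\omega_k^2\to9/4$, $y(0)$ tends to a real
$y_0\ne0$. Therefore
$$
y(T/\mu)\to y_0\big(\cosh\Gamma_0T+\im\sinh\Gamma_0T\big).
$$
Finally $|\hat z_k-\hat\psi_k|\le C\mu^2k^{-3}$, with $C$ independent of
$T$ by \eqref{r}. This proves 2).\qed

\appendix
\section{Appendix: two lemmas on the NLS.}

\begin{lemma}\label{l.nls}
For every $T$ there exist $C,\sigma>0$ such that the solution of
\eqref{nls} is a $(C,\sigma)$-profile for all $|\tau|\le T$ and all
$\mu/\eps\le1$.
\end{lemma}

\begin{proof}
We first bound the norm $\sum|\hat\varphi_k|$. The function
$\varphi^0\exp(\im\gamma|\varphi^0|^2\tau)$ solves \eqref{nls} up to
$O(\mu^2/\eps^2)$. So Gronwall's lemma gives the bound when
$\mu/\eps\le h_0$, for some $h_0=h_0(T)>0$. When $h_0\le\mu/\eps\le1$,
the conservation of mass and energy bounds the $H^1$ norm.

Put $n_\sigma=\sup_kk^3\e^{\sigma k}|\hat\varphi_k|$. By the tame product
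estimate and Gronwall's lemma, $n_0\le R'$ on $[-T,T]$. We may assume
$n_{\sigma_0/2}(0)\le R'$. The norms $n_\sigma$ satisfy a product estimate
with a constant independent of $\sigma$. So there is $\tau_0>0$,
depending only on $R'$ and $\gamma$, such that $n_\sigma\le2R'$ at some
time implies $n_\sigma\le4R'$ during the next $\tau_0$ units of time.
There $n_{\sigma/2}\le(n_0n_\sigma)^{1/2}\le2R'$. Finitely many steps
cover $[-T,T]$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l.gap}]
If $\gamma=0$ take $F_k=\hat u_k$. Otherwise let
$\varkappa={\rm sgn}\,\gamma$ and $\gamma_0=\sqrt{|\gamma|/a}$. For a
pair $\phi=(\phi_1,\phi_2)$ of complex $2\pi$-periodic functions,
consider on $L^2(\R/4\pi\Z)^2$ the Zakharov--Shabat operator
$$
\mathcal D=\mathcal D_0+\mathcal V
=\begin{pmatrix}-\im\partial_x&0\\0&\im\partial_x\end{pmatrix}
+\begin{pmatrix}0&\phi_1\\\phi_2&0\end{pmatrix}.
$$
We use the following classical fact \cite{ZS,FT}. If $u$ is a smooth
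periodic solution of \eqref{nls} with $\eps=\mu$, then the eigenvalues of
$\mathcal D$ with $\phi=\gamma_0(u,\varkappa\bar u)$ do not depend on
time.

\emph{Reduction to a $2\times2$ matrix.} Let $\tilde\phi_i(l)$ be the
exponential Fourier coefficients, and put
$d_l=[l]^{1/4}(|\tilde\phi_1(l)|+|\tilde\phi_2(l)|)$, $l\in\Z$. We work
in the complex ball $\sum d_l<\varrho'$. By the Cauchy--Schwarz
inequality we can fix $\varrho'$, depending only on $\varrho$ and
$\gamma_0$, such that \eqref{hyp} implies
$\sum W_ld_l\le\varrho'/(2\e)$.

The eigenvalues of $\mathcal D_0$ are the points of $\frac12\Z$. The
eigenspace of $k/2$ is spanned by $e_+=(\e^{\im kx/2},0)$ and
$e_-=(0,\e^{-\im kx/2})$. Let $|\lambda-k/2|=1/4$ and
$\mathcal R=(\lambda-\mathcal D_0)^{-1}$. The Hilbert--Schmidt norm gives
$$
\norma{\mathcal R\mathcal V\mathcal R}^2
\le C\sum_l\frac{|\tilde\phi_1(l)|^2+|\tilde\phi_2(-l)|^2}{[k-l]^2}
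\le Ck^{-1/2}.
$$
So in the Neumann series of $(\lambda-\mathcal D)^{-1}$ the terms with
$2n-1$ or $2n$ factors $\mathcal V$ are $O((Ck^{-1/4})^n)$. For
$k\ge k_0$ the series converges, and the Riesz projection $\mathcal P$
of the circle has rank two.

Let $G_0$ and $G_1$ be the compressions of $\mathcal P$ and of
$(\mathcal D-k/2)\mathcal P$ to the span of $e_\pm$. Then
$G_0=1+O(k^{-1/4})$ and $G_1=O(k^{-1/4})$. The terms of even order in
$\mathcal V$ are diagonal, so
$(G_1)_{+-}=\tilde\phi_1(k)+O(k^{-1/2})$. The matrix
$\mathcal M=G_0^{-1/2}G_1G_0^{-1/2}$ is holomorphic in $\phi$ and
satisfies
\begin{equation}\label{M}
|\mathcal M_{+-}-\tilde\phi_1(k)|\le Ck^{-1/2}.
\end{equation}
It is similar to $G_0^{-1}G_1$, which is the matrix of $\mathcal D-k/2$
in the basis $\mathcal Pe_\pm$.

\emph{Conservation.} The operator $\mathcal D$ is symmetric for the
bilinear form $\int(f_1g_2+f_2g_1)$. Hence $G_0$ and $G_1$ are invariant
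under transposition about the antidiagonal. So is $\mathcal M$, that is,
$\mathcal M_{++}=\mathcal M_{--}$. If $\phi_2=\varkappa\bar\phi_1$, then
$\mathcal D^*=\Sigma\mathcal D\Sigma$ with
$\Sigma={\rm diag}(1,\varkappa)$, and therefore
$\mathcal M_{-+}=\varkappa\overline{\mathcal M_{+-}}$. The squared
difference of the two eigenvalues of $\mathcal M$ is then
$4\varkappa|\mathcal M_{+-}|^2$. So
$F_k(u)=2\im\gamma_0^{-1}\mathcal M_{+-}$ has conserved modulus.

\emph{Estimates.} A translation of $\phi$ by $x_0$ multiplies
$\mathcal M_{+-}$ by $\e^{\im kx_0}$. So its Taylor series contains only
monomials whose frequencies add up to $k$. By \eqref{M}, Cauchy's
estimate and polarization, the $n$-linear Taylor coefficient of
$\mathcal M_{+-}-\tilde\phi_1(k)$ has norm at most
$Ck^{-1/2}(\e/\varrho')^n$. Evaluating it on exponentials, we see that
$F_k(u)-\hat u_k$ is majorized, term by term, by
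\begin{equation}\label{maj}
Ck^{-1/2}\sum_{n\ge1}(\e/\varrho')^n(d^{*n})_k .
\end{equation}
In each term of $(d^{*n})_l$ one index has modulus at least $|l|/n$.
Since $W$ is submultiplicative, \eqref{hyp} gives
$$
W_l\,(d^{*n})_l\le Cn^4A_0[l]^{-11/4}\Big(\frac{\varrho'}{2\e}\Big)^{n-1}.
$$
Inserting this in \eqref{maj} proves \eqref{F1}. For the differential,
$d^{*n}$ is replaced in \eqref{maj} by $n\,d^{*(n-1)}*d(f)$, where $d(f)$
is defined from $f$ as $d$ is from $u$. The same bound then gives
\eqref{F2}.
\end{proof}

\begin{thebibliography}{BGMR21}

\bibitem[BCM26]{BCM} D. Bambusi, A. Carati, A. Maiocchi, \emph{A survey
on rigorous results for the dynamics of periodic FPU chains},
arXiv:2606.07018.

\bibitem[BCP09]{BCP} D. Bambusi, A. Carati, T. Penati, \emph{Boundary
effects on the dynamics of chains of coupled oscillators}, Nonlinearity
\textbf{22} (2009); arXiv:0802.2211.

\bibitem[BG21]{BG} J. Bernier, B. Gr\'ebert, \emph{Birkhoff normal forms
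for Hamiltonian PDEs in their energy space}, arXiv:2102.09852.

\bibitem[BGMR21]{BGMR} D. Bambusi, B. Gr\'ebert, A. Maspero, D. Robert,
\emph{Growth of Sobolev norms for abstract linear Schr\"odinger
equations}, J. Eur. Math. Soc. \textbf{23} (2021).

\bibitem[BM16]{BM} D. Bambusi, A. Maspero, \emph{Birkhoff coordinates for
the Toda lattice in the limit of infinitely many particles with an
application to FPU}, J. Funct. Anal. \textbf{270} (2016);
arXiv:1407.4315.

\bibitem[BMP08]{BMP} D. Bambusi, D. Muraro, T. Penati, \emph{Numerical
studies on boundary effects on the FPU paradox}, Phys. Lett. A
\textbf{372} (2008).

\bibitem[BP06]{BP} D. Bambusi, A. Ponno, \emph{On metastability in FPU},
Comm. Math. Phys. \textbf{264} (2006).

\bibitem[BP26]{BP26} D. Bambusi, A. Ponno, \emph{Long time stability of
low-frequency packets of modes at finite total energy},
arXiv:2609.23119.

\bibitem[DM06]{DM} P. Djakov, B. Mityagin, \emph{Instability zones of
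periodic 1-dimensional Schr\"odinger and Dirac operators}, Russian Math.
Surveys \textbf{61} (2006).

\bibitem[FG22]{FG} R. Feola, F. Giuliani, \emph{Long time NLS
approximation for the quasilinear Klein--Gordon equation on large domains
under periodic boundary conditions}, arXiv:2206.11836.

\bibitem[FT87]{FT} L. D. Faddeev, L. A. Takhtajan, \emph{Hamiltonian
methods in the theory of solitons}, Springer, 1987.

\bibitem[GM06]{GM} J. Giannoulis, A. Mielke, \emph{Dispersive evolution
of pulses in oscillator chains with general interaction potentials},
Discrete Contin. Dyn. Syst. Ser. B \textbf{6} (2006).

\bibitem[HL12]{HL} E. Hairer, C. Lubich, \emph{On the energy distribution
in Fermi--Pasta--Ulam lattices}, Arch. Ration. Mech. Anal. \textbf{205}
(2012), 993--1029.

\bibitem[KM01]{KM} T. Kappeler, B. Mityagin, \emph{Estimates for periodic
and Dirichlet eigenvalues of the Schr\"odinger operator}, SIAM J. Math.
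Anal. \textbf{33} (2001).

\bibitem[KSM92]{KSM} P. Kirrmann, G. Schneider, A. Mielke, \emph{The
validity of modulation equations for extended systems with cubic
nonlinearities}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{122} (1992).

\bibitem[Nen97]{Nen} G. Nenciu, \emph{Adiabatic theory: stability of
systems with increasing gaps}, Ann. Inst. H. Poincar\'e Phys. Th\'eor.
\textbf{67} (1997).

\bibitem[P\"os09]{Pos} J. P\"oschel, \emph{Hill's potentials in weighted
Sobolev spaces and their spectral gaps}, arXiv:0908.0491.

\bibitem[ZS72]{ZS} V. E. Zakharov, A. B. Shabat, \emph{Exact theory of
two-dimensional self-focusing and one-dimensional self-modulation of
waves in nonlinear media}, Soviet Phys. JETP \textbf{34} (1972).

\end{thebibliography}

\end{document}
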